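\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\d{{\rm d}}
\def\pp{\varphi}
\def\NN{{\cal N}}
\def\GG{{\cal G}}
\def\EE{{\cal E}}
\def\vol{{\rm vol}}

\begin{document}

\title{Translationally symmetric dust spacetimes\\ have no escape velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a singularity theorem for spacetimes with one spacelike translational
Killing vector and asymptotically flat (conical) initial data. If they contain
any irrotational dust at all, they are geodesically incomplete both to the past
and to the future. No rotational symmetry, smallness, trapped surface or sign of
the expansion is assumed. Gravitational waves are allowed, and so is other
matter obeying the usual energy conditions. Under a convexity condition, which
holds for non-rotating cylindrical data and for nearly flat data, almost every
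dust particle has a finite past and a finite future. The rest mass which leaves
a bounded region and survives for a proper time $L$ then decays at least like a
negative power of $\log L$. For rotating dust we find how much vorticity a
particle needs in order to live forever. Thus the instability of flat spacetime,
which Senovilla and Vera suggested on the basis of one exact solution, is
produced by every irrotational dust perturbation in this class.
\end{abstract}

A Newtonian cylinder of dust cannot disperse, however fast it expands, because
its potential is logarithmic. In general relativity this behaviour seems to be
known only through examples. The simplest is the solution of Senovilla and Vera
\cite{SV},
\begin{equation}
\d s^2=-\d t^2+\d\rho^2+\rho^2\d\pp^2+
\left(1-\frac{t^2+\rho^2}{\alpha^2}\right)^2\d z^2 ,
\label{eq:SV}
\end{equation}
in which every dust particle has a finite past and a finite future. Since
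(\ref{eq:SV}) becomes flat as $\alpha\to\infty$, they suggested that flat
spacetime is unstable against perturbations with matter. However, the slice
$t=0$ of (\ref{eq:SV}) already ends on the singularity, and the dust is at rest
on it. Nor does the Newtonian argument carry over to moving dust: the
Einstein--de Sitter universe is cylindrically symmetric, and it expands forever.
In this letter we show that irrotational dust can escape only by stretching the
symmetry direction without bound, and that asymptotically flat data never
contain enough energy to stretch it sufficiently. The rotational Killing vector
of (\ref{eq:SV}) will not be needed.

We consider the smooth line-elements
\begin{equation}
\d s^2=e^{-2\psi}h_{ab}\,\d x^a\d x^b+e^{2\psi}\left(\d z+W_a\d x^a\right)^2
\label{eq:metric}
\end{equation}
on $\NN\times\mathbb{R}$, with $h$, $\psi$ and $W$ independent of $z$, and we
call this metric $g$. The three-dimensional spacetime $(\NN,h)$ is globally
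hyperbolic, with a spacelike Cauchy surface $\Sigma$ diffeomorphic to the plane.
Notice that $\xi=\partial/\partial z$ must stay spacelike in the Cauchy
development of $z$-independent data on $\mathbb{R}^3$. Indeed, the causal past
or future of a point meets the initial slice in a compact set, and such a set
cannot contain one of its own translates.

In units with $8\pi G=1$, the Einstein tensor of $g$ is
$T=\varrho\,u\otimes u+T'$. The dust density $\varrho\geq0$ is smooth and not
identically zero. Where $\varrho>0$, $u$ is a smooth future-directed unit
timelike geodesic vector field with $\nabla\cdot(\varrho u)=0$. Both are
independent of $z$. The tensor $T'$ describes any other matter; it may vanish,
and it is only required to satisfy the dominant and strong energy conditions.
Along a flow line $1/\varrho$ is proportional to the volume spanned by three
Jacobi fields, so $\varrho$ cannot fall to zero at a point of the spacetime. The
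flow lines are therefore inextendible geodesics, and we identify them with their
projections to $\NN$. Mass conservation gives
\begin{equation}
\varrho\,e^{-2\psi}\,\d\vol_h=\d m\,\d\tau ,
\label{eq:mass}
\end{equation}
where $\tau$ is the proper time of $g$ counted from $\Sigma$, and $m$ is a
measure on the set of flow lines, the rest mass per unit $z$. The words ``almost
every flow line'' refer to $m$. We write $\theta$ for the expansion of $u$ and
$2\omega^2$ for the squared norm of its vorticity tensor.

Asymptotic flatness is needed only in a weak form. Let $(r,\pp)$ be the polar
coordinates given by some diffeomorphism of $\Sigma$ with the plane, and let
$C_r$ be the curves of constant $r$. With respect to $h$, let $n$ be the future
unit normal of $\Sigma$, $K(U,V)=h(\nabla_Un,V)$ its second fundamental form and
$Dr$ the gradient of $r$ in $\Sigma$. Let $e$, $\nu$ and
$\kappa=h(\nabla_e\nu,e)$ be the unit tangent, the outward unit normal and the
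geodesic curvature of $C_r$. We assume that there are constants $A\geq1$ and
$r_0\geq0$ such that, on $\Sigma$ and for $r>r_0$,
\begin{equation}
\begin{gathered}
|\psi|\leq A,\qquad A^{-1}\leq|Dr|\leq A,\qquad |\partial_\pp|\leq Ar,\\
|\partial_\pp|\,\bigl(\kappa-|K(e,\cdot)|\bigr)\geq A^{-1}.
\end{gathered}
\label{eq:AF}
\end{equation}
For instance, (\ref{eq:AF}) holds if $\psi$ is bounded, $K=o(1/r)$, and the
metric of $\Sigma$ differs from a flat cone by $o(1)$, with first derivatives
$o(1/r)$. Any deficit angle below $2\pi$ is allowed. We call the data
{\it convex} if one can take $r_0=0$. We shall see that this covers non-rotating
cylindrical data and nearly flat data. Our result is that (\ref{eq:AF}) implies
the following statements, and also their past counterparts, because
(\ref{eq:AF}) is unchanged by time reversal.

{\it
\begin{itemize}
\item[(i)] Almost every flow line which enters the causal future of
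$\Sigma\cap\{r>r_0\}$ either has finite length to the future or satisfies
\[
\limsup_{\tau\to\infty}\ 4\omega^2/\varrho\ \geq\ 1 .
\]
In particular, if the data are convex and the dust is irrotational, almost every
flow line has finite length to the future.

\item[(ii)] If the dust is irrotational, the spacetime contains a
future-incomplete causal geodesic, whether or not the data are convex.

\item[(iii)] Let the data be convex and the dust irrotational. For $r_1>0$ and
$L\geq4r_1$, the mass $m_L$ of the flow lines which start in $\{r\leq r_1\}$ and
have future length greater than $L$ obeys
\begin{equation}
m_L\leq C\left(\frac{\Pi}{\log(L/r_1)}\right)^{1/15}
+C\left(\frac{r_1}{L}\right)^{1/10}.
\label{eq:rate}
\end{equation}
Here $C$ depends only on $A$, and $\Pi$ is the integral of
$\max(\theta,0)\,\varrho^{-1/2}\,\d m$ over $\Sigma\cap\{r\leq r_1\}$.
\end{itemize}}

The proof starts with the kinematics of a single flow line, on which a dot
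denotes $\d/\d\tau$. Suppose that $4\omega^2\leq(1-\epsilon)\varrho$ for
$\tau\geq0$, with $\epsilon>0$. For irrotational dust $\epsilon=1$. From now on
$C$ and $c$ are positive constants depending at most on $A$ and $\epsilon$. If
$\Theta$ is the symmetric part of $\nabla u$, the Raychaudhuri equation
\cite{Ray} and the strong energy condition for $T'$ give
\begin{equation}
\dot\theta\leq-|\Theta|^2-\tfrac12\epsilon\varrho,\qquad
\dot\varrho=-\theta\varrho .
\label{eq:ray}
\end{equation}
Put $a=\varrho^{-1/3}$ and $y=\varrho^{-1/2}$. From $|\Theta|^2\geq\theta^2/3$
we get $\ddot a\leq-\epsilon/(6a^2)$. If the line exists up to the time $2\tau$,
then $a$ is positive and concave on $[0,2\tau]$, so $a\leq2a(\tau)$ there. Hence
$2a(\tau)\geq2a(\tau)-a(0)-a(2\tau)\geq\epsilon\tau^2/(24a(\tau)^2)$. Since
$y^2=a^3$, we find
\begin{equation}
y(\tau)\geq\sqrt\epsilon\,\tau/7\qquad
\mbox{whenever the line exists up to the time $2\tau$.}
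\label{eq:ylow}
\end{equation}

The symmetry gives a second inequality. The momentum $\beta=g(u,\xi)$ is
constant along the line. The vector $\zeta=\xi+\beta u$ is orthogonal to $u$,
commutes with it, and has length $Z=(e^{2\psi}+\beta^2)^{1/2}$. Thus
$H=\dot Z/Z$ is the diagonal component of $\Theta$ in the direction of $\zeta$,
and
\[
|\Theta|^2\geq H^2+\tfrac12(\theta-H)^2\geq\tfrac12\theta^2-\theta H .
\]
As $\dot y=\theta y/2$, (\ref{eq:ray}) gives
$\ddot y\leq H\dot y-\epsilon/(4y)$, that is,
\begin{equation}
\dot P\leq-\frac{\epsilon}{4Zy},\qquad
P\equiv\frac{\dot y}{Z}=\frac{\theta}{2Z\sqrt\varrho}.
\label{eq:P}
\end{equation}
For constant $Z$ this is the Newtonian law of a logarithmic potential. On a
future-complete line $P$ stays positive, because $a$ is positive and strictly
concave, so $\int\d\tau/(Zy)$ must converge. We shall contradict this by
bounding $\psi$ and $y$ on average over the dust.

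These bounds come from the geometry of $(\NN,h)$. By the standard reduction
\cite{Ger,Mon}, its Einstein tensor is
\begin{equation}
\GG_{ab}=T_{ab}+2\psi_{,a}\psi_{,b}-h_{ab}\psi_{,c}\psi^{,c}
+\tfrac12e^{4\psi}\left(F_{ac}F_b{}^c-\tfrac14h_{ab}F_{cd}F^{cd}\right).
\label{eq:red}
\end{equation}
Here $F=\d W$, indices are raised with $h$, and $T$ is evaluated on the lifts
orthogonal to $\xi$. The matter, scalar and Maxwell parts each satisfy the
dominant energy condition, so $\GG(U,V)\geq0$ for future causal $U$ and $V$.

We use as a clock the advanced time
\[
v(x)=\max\{r(q):\ q\in J^-(x)\cap\Sigma\},\qquad x\in J^+(\Sigma)\subset\NN .
\]
Since $r$ has no local maximum, a maximizing point $q$ cannot lie in $I^-(x)$.
Hence $v$, which is non-decreasing along causal curves, increases strictly along
timelike ones. It also follows that $v(x)$ is the maximum, over the circle of
null directions at $x$, of the value of $r$ where the corresponding geodesic
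meets $\Sigma$. That point depends smoothly on $x$ and on the direction, so $v$
is locally Lipschitz.

Recall that a causal curve from a spacelike submanifold to a point can be
deformed into a timelike one, unless it is a normal null geodesic with no focal
point before its end \cite[Theorem 10.51]{ON}. Thus, if $v(x)=r>r_0$, any causal
curve from $C_r$ to $x$ is such a geodesic. It is the ingoing one, because $v$
exceeds $r$ at once along the outgoing one. We call these ingoing geodesics
{\it generators} and write them as $X(r,\pp,\lambda)$, with affine parameter
$\lambda\geq0$ and tangent $k$, initially equal to $|Dr|(n-\nu)$. The products
$h(k,X_{,\pp})=0$ and $h(k,X_{,r})=-1$ are constant along them. Let
$(E_0,E_1,E_2)$ be the parallel transport of $(n,\nu,e)$, and put
$j=h(X_{,\pp},E_2)$ and $p=-j'$, where a prime denotes
$\partial/\partial\lambda$. Then $X_{,\pp}$ equals $jE_2$ plus a multiple of
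$k$, the Jacobian of $X$ is $|j|$, and the Jacobi equation reads
\begin{equation}
p'=\GG(k,k)\,j .
\label{eq:jacobi}
\end{equation}
By (\ref{eq:AF}), the initial values satisfy $j_0\leq Ar$ and
$p_0=|Dr|\,j_0\,(\kappa-K(e,e))\geq A^{-2}$.

Let $\lambda_*(r,\pp)$ be the supremum of the $\lambda$ for which $X$ is defined
and $v(X)=r$. For $\lambda<\lambda_*$ there is no focal point, so $j>0$.
Moreover,
\begin{equation}
\mbox{the generator is the only causal curve from $C_r$ to $X(r,\pp,\lambda)$.}
\label{eq:unique}
\end{equation}
Any other one, continued a little along the generator, would reach a point with
$v=r$ without being an unbroken null geodesic. Both facts also hold at
$\lambda=0$.

They imply that $\lambda_*$ is positive and lower semicontinuous. To see this,
take parameter triples converging to $(r,\pp,\lambda)$, with $\lambda=0$ or
$\lambda<\lambda_*$, and let $x_i$ be their images. Each $x_i$ is also the image
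of a triple whose first entry is $v(x_i)$. By compactness of the circle of null
directions and by (\ref{eq:unique}), these triples converge to $(r,\pp,\lambda)$
too. As $X$ is injective near that point, the two sequences eventually coincide.
So $v(X)=r$ in a neighbourhood, as required.

Consequently $(r,\pp,\lambda)$ with $0<\lambda<\lambda_*$ are coordinates on an
open subset of $\{v>r_0\}$. This subset has full measure, since the remainder
lies in the image of the graphs $\lambda=0$ and $\lambda=\lambda_*$. On it
\begin{equation}
v=r,\qquad \d v=-h(k,\cdot),\qquad \d\vol_h=j\,\d r\,\d\pp\,\d\lambda .
\label{eq:coord}
\end{equation}

By (\ref{eq:jacobi}), $p$ increases to a limit $p_*$ as $\lambda\to\lambda_*$,
and the increase measures the energy which crosses the generator. The key
estimate is that the total flux is bounded independently of $r$:
\begin{equation}
\int_0^{2\pi}p_*(r,\pp)\,\d\pp\leq\frac{512}{\pi}A^3\qquad(r>r_0).
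\label{eq:flux}
\end{equation}
Fix $r$. By lower semicontinuity, $\lambda_*$ is an increasing limit of smooth
functions $\lambda_1(\pp)$ with $0<\lambda_1<\lambda_*$. It is therefore enough
to prove (\ref{eq:flux}) with $p_*$ replaced by the value of $p$ at such a
$\lambda_1$. We shall close the null annulus $0\leq\lambda\leq\lambda_1$ with a
spacelike disc, and follow the frame to the centre of that disc.

Put $Y(s,\pp)=X(r,\pp,s\lambda_1(\pp))$ for $0\leq s\leq1$. The closed curves
$\Gamma_s=Y(s,\cdot)$ are spacelike, and by (\ref{eq:unique}) they are embedded
and acausal. A thin enough spacelike band around $\Gamma_1$ is acausal as well.
Otherwise, causally related pairs in ever thinner bands would accumulate at a
single point of $\Gamma_1$, because the causal relation is closed, and this
would contradict strong causality. Now, in a globally hyperbolic spacetime every
compact acausal spacelike hypersurface with boundary lies in a smooth spacelike
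Cauchy hypersurface \cite[Theorem 1.1]{BS}. So $\Gamma_1$ lies in a spacelike
plane, where it bounds a disc. We parametrize this disc by polar coordinates
$Y(s,\pp)$, $1\leq s\leq2$, with radius $2-s$, so that $Y(2,\cdot)$ is a single
point $o$. We continue the frame $(E_0,E_1,E_2)$ by parallel transport in $s$.

Let $\times$ be the vector product of $h$, with the sign fixed by
$E_1\times E_2=E_0$. For $s\leq1$ we have $Y_{,\pp}\times Y_{,s}=\lambda_1jk$,
which is future null. Projected to $\Sigma$ along a timelike vector field, the
$\Gamma_s$ form an isotopy of embedded curves starting at $C_r$. Hence
$\Gamma_1$ runs anticlockwise around its disc, and $Y_{,\pp}\times Y_{,s}$ is
future timelike for $1<s<2$.

Label the future null directions by an angle $\eta$, and set
\begin{gather*}
\ell=E_0+\cos\eta\,E_1+\sin\eta\,E_2,\qquad
\ell^\perp=-\sin\eta\,E_1+\cos\eta\,E_2,\\
f(s,\pp,\eta)=h(\nabla_\pp\ell,\ell^\perp)=f_0+f_1\cos\eta+f_2\sin\eta ,
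\end{gather*}
where $f_0,f_1,f_2$ do not depend on $\eta$. At $s=0$ we have
$f=|\partial_\pp|(\kappa+K(e,\ell^\perp))\geq A^{-1}$. For $s\leq1$ we have
$f(s,\pp,\pi)=p/|Dr|$, with $|Dr|$ taken at the initial point of the generator.
In three dimensions the curvature
$R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$ is given by
$h(R(U,V)U',V')=\GG(U\times V,V'\times U')$. Since $\ell\times\ell^\perp=\ell$,
\begin{equation}
\partial_sf=h\bigl(R(Y_{,s},Y_{,\pp})\ell,\ell^\perp\bigr)
=\GG(Y_{,\pp}\times Y_{,s},\ell)\geq0 .
\label{eq:mono}
\end{equation}

At $s=2$ we thus obtain a loop of frames at the point $o$, with $f\geq A^{-1}$.
In this moving frame the angle of a fixed null direction at $o$ obeys
$\d\eta/\d\pp=-f$. The frame bundle of $\NN\cong\mathbb{R}^3$ is trivial, and
our loop is homotopic in it to the loop $(n,\nu,e)$, which makes one positive
turn. So $\eta$ decreases by exactly $2\pi$ over any period. Over an interval
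$[\pp_0,\pp]$ of length at most $\pi$, the decrease $\eta_0-\eta$ therefore lies
between $0$ and $2\pi-\pi/A$, for every initial angle $\eta_0$.

This bounds the rapidity $\chi\geq0$ of the frame at $\pp$ relative to the frame
at $\pp_0$. Up to rotations, the map $\eta_0\mapsto\eta$ is the aberration
$\tan(\eta/2)=e^\chi\tan(\eta_0/2)$. Evaluating it at
$\tan(\eta_0/2)=\pm e^{-\chi/2}$ shows that $\eta_0-\eta$ varies by at least
$2\pi-8\arctan e^{-\chi/2}$. Hence $8e^{-\chi/2}\geq\pi/A$, and
$\partial\eta/\partial\eta_0\leq e^\chi\leq(8A/\pi)^2$. Integrating the decrease
over half a period with respect to $\eta_0$, we get
\[
4\pi^2\geq\int_{\pp_0}^{\pp_0+\pi}\!\!\int_0^{2\pi}f\,\d\eta_0\,\d\pp
\geq2\pi\left(\frac{\pi}{8A}\right)^2\int_{\pp_0}^{\pp_0+\pi}f_0(2,\pp)\,\d\pp .
\]
Thus $\int_0^{2\pi}f_0(2,\pp)\,\d\pp\leq256A^2/\pi$. Finally $f\leq2f_0$,
because $f$ is positive at the opposite angle. By (\ref{eq:mono}), the value of
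$p$ at $\lambda_1$ is then at most $Af(2,\pp,\pi)\leq2Af_0(2,\pp)$. This proves
(\ref{eq:flux}).

The flux controls both the motion of the dust and the function $\psi$. By
(\ref{eq:coord}), the $g$-product of $u$ with the lift of $k$ is
$-e^{-2\psi}\dot v$. So (\ref{eq:red}) and (\ref{eq:jacobi}) give
\begin{equation}
p'\geq\left(2\psi'^2+\varrho\,e^{-4\psi}\dot v^2\right)j .
\label{eq:pprime}
\end{equation}
In particular $2\psi'^2\leq(p'/p)(p/j)$. The inequality between the arithmetic
and geometric means yields $5|\psi'|\leq2p'/p-\frac{25}{16}j'/j$, whence
$e^{5|\psi|}\leq e^{5A}(p/p_0)^2(j_0/j)^{25/16}$. Using
$p\,\d\lambda=-\d j$ and $p\leq p_*$, we obtain
\[
\int_0^{\lambda_*}e^{5|\psi|}j\,\d\lambda
\leq\frac{16}{7}\,e^{5A}\,\frac{j_0^2}{p_0^2}\,p_*\leq Cr^2p_* .
\]
Also $\int_0^{\lambda_*}\varrho\,e^{-4\psi}\dot v^2j\,\d\lambda\leq p_*$, by
(\ref{eq:pprime}). Integrating in $\pp$ and $r$ with (\ref{eq:flux}), we find on
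each slab $\Omega_\mu=\{\mu\leq v\leq2\mu\}$, $\mu>r_0$, that
\[
\int_{\Omega_\mu}e^{5|\psi|}\,\d\vol_h\leq C\mu^3,\qquad
\int_{\Omega_\mu}\varrho\,e^{-4\psi}\dot v^2\,\d\vol_h\leq C\mu .
\]
By (\ref{eq:mass}) these are averages over the flow lines. Assign to each line
the number
\[
\EE_\mu=\frac1\mu\int e^{-2\psi}\dot v^2\,\d\tau
+\frac1{\mu^3}\int e^{2\psi+5|\psi|}\,y^2\,\d\tau ,
\]
where the integrals run over its passage through $\Omega_\mu$. We have shown
that
\begin{equation}
\int\EE_\mu\,\d m\leq C\qquad\mbox{for all }\mu>r_0 .
\label{eq:avg}
\end{equation}
Notice that the weight $e^{2\psi+5|\psi|}$ is no smaller than any of $1$,
$e^{7\psi}$ and $Z^2/(1+\beta^2)$.

We can now estimate how much of $P$ a line loses in one slab. Let it go from
$v=\mu$ to $v=2\mu$ in a proper time $\Delta$, during which
$y\geq\sqrt\epsilon\,\tau/7$. Then $\int y^{-4/5}\d\tau\leq C\Delta^{1/5}$.
Since $v$ is locally Lipschitz, $\int\dot v\,\d\tau=\mu$, and the inequalities
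of Schwarz and H\"older give
\[
\frac{\mu}{\EE_\mu}\leq\int e^{2\psi}\d\tau
\leq\left(\int e^{7\psi}y^2\d\tau\right)^{2/7}
\left(\int y^{-4/5}\d\tau\right)^{5/7}
\leq C\,(\mu^3\EE_\mu)^{2/7}\Delta^{1/7}.
\]
Therefore
\begin{equation}
\Delta\geq c\,\mu\,\EE_\mu^{-9}.
\label{eq:Delta}
\end{equation}
By H\"older's inequality again,
\begin{equation}
\int\frac{\d\tau}{Zy}\geq\Delta^{3/2}\left(\int Z^2y^2\,\d\tau\right)^{-1/2}
\geq\frac{c\,\EE_\mu^{-14}}{\sqrt{1+\beta^2}} .
\label{eq:loss}
\end{equation}
The scale $\mu$ has cancelled. As in a logarithmic potential, every doubling of
the scale takes a definite amount from $P$, unless $\EE_\mu$ is large.

To prove (i), consider the future-complete lines which enter $\{v>r_0\}$ and
have $\limsup4\omega^2/\varrho<1$. On each of them (\ref{eq:ylow}) and
(\ref{eq:P}) hold for some $\epsilon>0$, after a shift of the origin of $\tau$.
In particular $y\to\infty$. By (\ref{eq:avg}), almost every line has
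$\int y^2\d\tau<\infty$ in all the slabs with rational $\mu>r_0$. Hence
$v\to\infty$ on almost all of the lines under consideration, and they cross
$\Omega_{2^i}$ for every large integer $i$. Since $P$ stays positive,
(\ref{eq:P}) and (\ref{eq:loss}) force $\sum_i\EE_{2^i}^{-14}$ to converge, so
that $\EE_{2^i}\to\infty$. But Fatou's lemma and (\ref{eq:avg}) give
$\int\liminf_i\EE_{2^i}\,\d m\leq C$. These lines thus have zero mass, which is
(i).

To prove (ii) we may assume that $g$ is future null complete, and then we argue
as Penrose \cite{Pen}. Fix $\mu>r_0$. The lifts of the generators from $C_\mu$
rule a null hypersurface of $g$ with area element $j$. By the null energy
condition $\sqrt j$ is concave in the affine parameter of $g$, and it is
initially strictly decreasing. So $j$ vanishes within a uniformly bounded affine
distance, and the closed set $\{v=\mu\}\subset\NN$ is compact.

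Now take the integral curves of a timelike vector field which start on the disc
$\{r\leq\mu\}$ of $\Sigma$. The starting points of those which meet $\{v=\mu\}$
form a closed set, by compactness, and this set contains $C_\mu$. It is also
open in the disc, because these are exactly the curves which reach $\{v>\mu\}$.
It is therefore the whole disc. Thus $\{v\leq\mu\}$ lies in the compact set
$J^-(\{v=\mu\})\cap J^+(\Sigma)$, which every flow line must leave. Then almost
every flow line is incomplete by (i), and (ii) follows because $m\neq0$.

To prove (iii), let $N\geq1$ be the integer part of $\frac12\log_2(L/r_1)$ and
put $\mu_i=2^ir_1$. Then $\mu_N/L\leq(r_1/L)^{1/2}$. The lines in question
satisfy (\ref{eq:ylow}), with $\epsilon=1$, for $\tau\leq L/2$. We divide them
into three classes.

The first class consists of the lines with $v\leq2\mu_N$ at $\tau=L/2$. On each
of them the integral of $y^2$ inside $\{v\leq2\mu_N\}$ is at least $cL^3$. As
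$r_0=0$, we can apply (\ref{eq:avg}) to all the slabs $\Omega_{\mu_i}$ with
$-\infty<i\leq N$. Their sum bounds the $m$-integral of that quantity by
$C\mu_N^3$, so this class has mass at most $C(\mu_N/L)^3$. All the other lines
cross $\Omega_{\mu_0},\dots,\Omega_{\mu_N}$ before $\tau=L/2$.

The second class consists of those remaining lines which enter $\Omega_{\mu_N}$
with $\theta\leq0$. From then on $y$ does not increase, so
$y\geq y(L/2)\geq L/14$ in that slab. Hence
$\mu_N^3\EE_{\mu_N}\geq cL^2\Delta$, and (\ref{eq:Delta}) gives
$\EE_{\mu_N}\geq c(L/\mu_N)^{1/5}$. By (\ref{eq:avg}) this class has mass at
most $C(\mu_N/L)^{1/5}$.

The third class $S$ consists of those which enter $\Omega_{\mu_N}$ with $P>0$.
On $\Sigma$ we have $Z\geq e^{-A}(1+\beta^2)^{1/2}$, so (\ref{eq:P}) and
(\ref{eq:loss}) give
\[
\sum_{i=0}^{N-1}\EE_{\mu_i}^{-14}\leq C\,\theta\varrho^{-1/2}\Big|_{\tau=0}.
\]
By Jensen's inequality and (\ref{eq:avg}), the integral over $S$ of each term on
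the left is at least $c\,m(S)^{15}$. Thus $N\,m(S)^{15}\leq C\Pi$. Adding the
three masses proves (\ref{eq:rate}).

Let us see which data are convex. Take cylindrically symmetric data with a
regular axis and no matter momentum along the group orbits, with either or both
polarizations of the gravitational field. Suppose they are asymptotically flat
in the sense of \cite[Section 3]{BCM}. Then $K(e,\nu)=0$ and $\psi$ is bounded.
The derivatives of the area function $|\partial_\pp|$ along $\nu\pm n$ have
positive limits at infinity, and they are positive everywhere by
\cite[Proposition 2.3]{BCM}. With $r=|\partial_\pp|$, the left side of the last
inequality in (\ref{eq:AF}) is $\nu(r)-|n(r)|$. All such data are therefore
convex. Convexity also survives perturbations without rotational symmetry,
provided they change $\psi$, the metric of $\Sigma$, $r$ times its first
derivatives, and $rK$ by uniformly small amounts. In particular it holds near
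the flat data.

There are many explicit examples. Take $F=0$, $T'=0$, the metric
$e^{2\gamma}\d r^2+r^2\d\pp^2$ on $\Sigma$, and
$u=e^\psi(\cosh w\,n+\sinh w\,\nu)$. Choose a smooth odd function $w(r)$ and
smooth even functions $\psi$, $\psi_1=e^\gamma n(\psi)$ and
$\sigma=e^{2\gamma-2\psi}\varrho\geq0$. By (\ref{eq:red}), the constraints are
solved by $K(e,\cdot)=0$ and
\begin{gather*}
\gamma=\int_0^r\left(\psi_1^2+\psi_{,r}^2+\sigma\cosh^2w\right)r\,\d r,\\
K(\nu,\nu)=re^{-\gamma}\left(2\psi_1\psi_{,r}-\sigma\sinh w\cosh w\right).
\end{gather*}
The dust is irrotational. The data are convex whenever $\psi$ is bounded and
$\gamma(\infty)$, which is proportional to Thorne's C-energy \cite{Tho}, is
finite. The outward rapidity $w$ can be as large as we please, and in this sense
there is no escape velocity. The slice $t=0$ of (\ref{eq:SV}) has this form for
$\rho<\alpha/\sqrt3$, with $e^\psi=1-\rho^2/\alpha^2$, $r=\rho e^\psi$ and
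$w=\psi_1=0$. By cutting off $\psi$ and $\sigma$, any smaller disc of it extends
to regular asymptotically flat data to which (i)--(iii) apply.

If instead we take $\psi=\psi_1=0$ and a small $\sigma$ of compact support, the
data are as close to flat as desired. So Minkowski spacetime is indeed unstable,
under perturbations which are smooth and complete on the initial slice, and
{\it every} translationally symmetric perturbation which satisfies
(\ref{eq:AF}) and contains irrotational dust destroys its completeness in both
time directions. By contrast, vacuum cylindrical data of any size have regular
developments \cite{BCM}, and flat spacetime is stable under small localized
vacuum perturbations with one translational Killing vector \cite{Hun}.

Rotation in the planes orthogonal to $\xi$ does not allow the dust to disperse
either. If $g(u,\xi)=0$ everywhere, the vorticity two-form annihilates $u$ and
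$\xi$ and is carried by the flow. Then $|\omega|$ is proportional to
$\varrho e^\psi$ along each line. For convex data, (i) gives
$\limsup\varrho e^{2\psi}>0$ on almost every complete line, so the density
cannot tend to zero there while $\psi$ remains bounded. The threshold
$4\omega^2=\varrho$ in (i) is the value at which the Raychaudhuri equation
balances for rigidly rotating dust.

Neither asymptotic flatness nor the symmetry can be dropped. A homogeneous slice
of the Einstein--de Sitter universe satisfies all our hypotheses except the last
inequality in (\ref{eq:AF}), and that universe is future complete. An unbound
Friedmann ball with a Schwarzschild exterior is irrotational and asymptotically
flat in the usual sense, and all its flow lines are future complete. On the
other hand, like the classical singularity theorems, ours establishes
incompleteness and does not identify its cause. A flow line may end at a
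curvature singularity, as in (\ref{eq:SV}), or at a Cauchy horizon. We do not
claim that the exponents in (\ref{eq:rate}) are optimal.

It remains to compare with earlier work. The theorems of Raychaudhuri \cite{Ray}
and Hawking \cite{HE}, and Senovilla's theorem on spatial averages \cite{Sen},
predict a singularity in the time direction in which the matter or the slice
contracts. They do not cover the future of an expanding cloud. Penrose's theorem
\cite{Pen} needs a compact trapped surface, which asymptotically flat
cylindrical data never contain \cite{BCM}; see \cite{Ida,Gon} for related
results without rotational symmetry. Attempts to place exact dust cylinders in a
vacuum exterior have met trapped cylinders, which obstruct asymptotic flatness.
This was found by Tod and Mena \cite{TM} for homogeneous interiors, and by
Brito, Da Silva, Mena and Santos \cite{BDMS} for (\ref{eq:SV}). Working with
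initial data avoids the matching problem. The formation of dust singularities is
understood in detail in spherical symmetry \cite{YSM,Bick}, but there the dust
can escape if it is fast enough.

Three ingredients of the proof have antecedents. Inequality (\ref{eq:P}) is a
weighted Raychaudhuri inequality of the kind used for Bakry--\'Emery spacetimes
\cite{GW,WW}. In those works the growth of the weight is restricted by
hypothesis, whereas here it is controlled by the initial data. The idea behind
(\ref{eq:flux}), that the holonomy of a large loop limits the energy available
inside it in $2+1$ dimensions, was developed by Carroll, Farhi, Guth and Olum
\cite{CFGO} in their study of point particles and Gott time machines. We have
turned it into a flux bound on null surfaces. Finally, the exponential bound for
$\psi$ is a version, along each generator, of the Moser--Trudinger inequality
\cite{Mos}.

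\begin{thebibliography}{99}

\bibitem{SV} Senovilla J M M and Vera R (2000) ``Cylindrically symmetric dust
spacetime'' {\em Class. Quantum Grav.} {\bf 17} 2843, gr-qc/0005067

\bibitem{Ray} Raychaudhuri A (1955) ``Relativistic cosmology. I''
{\em Phys. Rev.} {\bf 98} 1123

\bibitem{Ger} Geroch R (1971) ``A method for generating solutions of Einstein's
equations'' {\em J. Math. Phys.} {\bf 12} 918

\bibitem{Mon} Moncrief V (1986) ``Reduction of Einstein's equations for vacuum
space-times with spacelike U(1) isometry groups'' {\em Ann. Phys.} {\bf 167} 118

\bibitem{ON} O'Neill B (1983) {\em Semi-Riemannian Geometry with Applications to
Relativity} (Academic Press)

\bibitem{BS} Bernal A N and S\'anchez M (2006) ``Further results on the
smoothability of Cauchy hypersurfaces and Cauchy time functions''
{\em Lett. Math. Phys.} {\bf 77} 183, gr-qc/0512095

\bibitem{Pen} Penrose R (1965) ``Gravitational collapse and space-time
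singularities'' {\em Phys. Rev. Lett.} {\bf 14} 57

\bibitem{BCM} Berger B K, Chru\'sciel P T and Moncrief V (1995) ``On
`asymptotically flat' space-times with $G_2$-invariant Cauchy surfaces''
{\em Ann. Phys.} {\bf 237} 322, gr-qc/9404005

\bibitem{Tho} Thorne K S (1965) ``Energy of infinitely long, cylindrically
symmetric systems in general relativity'' {\em Phys. Rev.} {\bf 138} B251

\bibitem{Hun} Huneau C (2018) ``Stability of Minkowski space-time with a
translation space-like Killing field'' {\em Ann. PDE} {\bf 4} 12

\bibitem{HE} Hawking S W and Ellis G F R (1973) {\em The Large Scale Structure
of Space-Time} (Cambridge University Press)

\bibitem{Sen} Senovilla J M M (2007) ``A singularity theorem based on spatial
averages'' {\em Pramana} {\bf 69} 31, gr-qc/0610127

\bibitem{Ida} Ida D (2000) ``No black hole theorem in three-dimensional
gravity'' {\em Phys. Rev. Lett.} {\bf 85} 3758

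\bibitem{Gon} Gon\c{c}alves S M C V (2003) ``No-horizon theorem for spacetimes
with spacelike $G_1$ isometry groups'' gr-qc/0312122

\bibitem{TM} Tod P and Mena F C (2004) ``Matching of spatially homogeneous
non-stationary space-times to vacuum in cylindrical symmetry''
{\em Phys. Rev. D} {\bf 70} 104028, gr-qc/0405102

\bibitem{BDMS} Brito I, Da Silva M F A, Mena F C and Santos N O (2017)
``Cylindrically symmetric inhomogeneous dust collapse with a zero expansion
component'' arXiv:1709.10458

\bibitem{YSM} Yodzis P, Seifert H-J and M\"uller zum Hagen H (1973) ``On the
occurrence of naked singularities in general relativity''
{\em Commun. Math. Phys.} {\bf 34} 135

\bibitem{Bick} Bick D (2025) ``Caustics in the spherically symmetric
Einstein-dust system'' arXiv:2512.07812

\bibitem{GW} Galloway G J and Woolgar E (2014) ``Cosmological singularities in
Bakry-\'Emery spacetimes'' {\em J. Geom. Phys.} {\bf 86} 359, arXiv:1312.3410

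\bibitem{WW} Woolgar E and Wylie W (2016) ``Cosmological singularity theorems
and splitting theorems for $N$-Bakry-\'Emery spacetimes''
{\em J. Math. Phys.} {\bf 57} 022504, arXiv:1509.05734

\bibitem{CFGO} Carroll S M, Farhi E, Guth A H and Olum K D (1994)
``Energy-momentum restrictions on the creation of Gott time machines''
{\em Phys. Rev. D} {\bf 50} 6190, gr-qc/9404065

\bibitem{Mos} Moser J (1971) ``A sharp form of an inequality by N. Trudinger''
{\em Indiana Univ. Math. J.} {\bf 20} 1077

\end{thebibliography}

\end{document}
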